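\documentclass[12pt]{amsart}
\usepackage[textwidth=420pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\O{\mathcal O}
\newcommand\K{\mathcal K}
\newcommand\B{\mathcal B}
\newcommand\cR{\mathcal R}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\Quot{\operatorname{Quot}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\GL{\operatorname{GL}}
\newcommand\val{\operatorname{val}}
\newcommand\Ap{\operatorname{Ap}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Cyc{\operatorname{Cyc}}
\newcommand\Main{\operatorname{Main}}
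\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Non-polynomial Quot schemes of plane curves]{Non-polynomial point counts for Quot schemes of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Quot schemes of finite length quotients of a free module over a plane curve singularity. Y.~Huang and R.~Jiang asked whether their point counts are always polynomial. With A.~Oblomkov they predicted that their motives are polynomials in the Lefschetz class. We show that both statements fail.

We write down two reduced plane curve singularities over $\Z$ and prove that a linear combination of the point counts of their Quot schemes recovers the point count of a curve of genus 30. Consequently, in every rank with at most 20 exceptions, one of these Quot schemes has cohomology which is not of Tate type. The proof expresses certain coefficients of the Quot series as counts of nested lattices on an auxiliary curve. A Hall algebra calculation reduces these to a count which we evaluate by hand.
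\end{abstract}
\maketitle

\section{Introduction}

Let $R=k[\![x,y]\!]/(f)$ be a reduced plane curve singularity with normalization $\widetilde R$. For a finitely generated $R$-module $M$, let $\Quot(M,n)$ be the Quot scheme of its quotients of length $n$. For $M=R$ these are the punctual Hilbert schemes, which were related to link homology in \cite{ORS}. In higher rank the known calculations produce polynomials in $\LL=[\mathbb A^1]$.

\begin{theorem}[Huang--Jiang \cite{HJ}, Huang--Jiang--Oblomkov \cite{HJO}]
Let $k=\C$. The class of $\Quot(M,n)$ in the Grothendieck ring of varieties lies in $\Z[\LL]$ in the following cases:
\begin{itemize}
\item $f=y^2-x^m$ and $M=R^{r}$,
\item $f=y^a-x^b$ with $a,b$ coprime and $M=\widetilde R^{r}$.
\end{itemize}
\end{theorem}

More recently, Oblomkov \cite{Obl} proved for every plane branch over $\F_q$ that the number of $R$-submodules of $\widetilde R^r$ which generate it over $\widetilde R$ is a polynomial in $q$. See also \cite{MP} for motivic results on plane branches.

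The free module $R^r$ is harder. Huang and Jiang \cite[Section 1.3]{HJ} deduce from \cite{KT} that its Quot schemes have polynomial point counts for $r=1$, and they leave the case $r>1$ as an open problem. The Master Polynomial Conjecture of \cite[Section 1.1]{HJO} is built on the hypothesis that $[\Quot(R^r,n)]\in\Z[\LL]$ for all $r,n$, which is expected there for every plane curve germ. We give a counterexample. Define
\begin{align*}
h_\lambda&:=y^{21}-x^{22}-\lambda x^9y^{13},\\
f_\lambda&:=h_\lambda^{80}-x^{1813},\\
F_\lambda&:=(x^{40000}-y^{1000001})\,f_\lambda,
\end{align*}
and let $R_\lambda:=k[\![x,y]\!]/(F_\lambda)$. For $\lambda\in\Z$ the Quot schemes of $R_\lambda^r$ have projective models over $\Z$.\footnote{Use the ring $\Z[x,y]/\big((F_\lambda)+(x,y)^n\big)$. Nilpotent structure on the Quot schemes plays no role in this paper.} We write $E(\cdot)\in\Z[u,v]$ for the Hodge--Deligne polynomial.

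\begin{theorem}\label{nonpoly}
Let $k=\C$. For all positive integers $r$, with at most $20$ exceptions, there exist $n\le10^6$ and $\lambda\in\{0,1\}$ such that $E\big(\Quot(R_\lambda^r,n)\big)$ contains a monomial $u^av^b$ with $|a-b|=1$.

In particular, the class of this Quot scheme is not in $\Z[\LL]$ and it has no affine paving. Its number of $\F_q$-points is not a polynomial in $q$, even after extending scalars from $\Z$ to any finitely generated subring of $\C$.
\end{theorem}

We obtain this from an identity of point counts. Let $\Phi(w_1,w_2)$ be the coefficient of $z^{13}$ in $\sqrt{1+w_1z+w_2z^2}$, and consider the affine curves
$$
C_\lambda:=\{2\Phi(w_1,w_2)+\lambda=0\}\subset\mathbb A^2 .
$$
Let $\cR$ be the ring obtained from the polynomial ring $\Z[q]$ by inverting $q$ and all $q^i-1$ with $i\ge1$.

\begin{theorem}\label{main}
Let $r_1,\dots,r_{21}$ be distinct positive integers. There exist $a_{i,n}\in\cR$ such that for every odd prime power $q$ and every $\lambda\in\F_q$
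\begin{equation}\label{maineq}
\sum_{i=1}^{21}\sum_{n\le10^6}a_{i,n}(q)\Big(\#\Quot(R_\lambda^{r_i},n)-\#\Quot(R_0^{r_i},n)\Big)=\#C_\lambda-\#C_0,
\end{equation}
where $\#$ denotes the number of $\F_q$-points.
\end{theorem}

\begin{remark}[Branches]
Theorem \ref{nonpoly} does not come from Galois conjugate branches. Normalize the valuation by $\val(x)=21$. A root $y=\eta$ of $f_\lambda$ has $\val h_\lambda(\eta)=38073/80>462$, which forces $\val\eta=22$. Its ramification index over $k(\!(x)\!)$ is therefore $1680=\deg_yf_\lambda$. So over any field $R_\lambda$ is reduced and has two branches, each with normalization $k[\![T]\!]$.
\end{remark}

\begin{remark}[Scope]
The proof does not identify the exceptional ranks, and it does not decide between $\lambda=0$ and $\lambda=1$. It uses both branches. We make no claim about unibranch germs, such as the torus knot singularities of \cite{HJO}. The exponents in $h_\lambda$ matter, whereas the others are only convenient large numbers.
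\end{remark}

\subsection{Idea of proof} The difficulty is to show that a non-polynomial contribution to a Quot scheme is not cancelled by other strata. We take linear combinations until only two strata matter.
\begin{enumerate}
\item Multiplying an equation $f$ by $x^N$ sorts the quotients $Q$ by $m=\dim Q/xQ$. Those with fixed $m$ are quotients of lattices $L$ on curves of degree $m$ in $y$.
\item For $f=f_\lambda$ and $m=21$, the longest quotients are close to $L/f_\lambda L$, where $L$ lives on a curve close to $h_\lambda=0$. So the top coefficients of this part of the series count pairs of lattices $\Lambda\subset L$ of small colength on such curves.
\item The modifications of $L$ by a point in the two directions are governed by $\Hom(L,k)$ and $\Ext^1(k,L)$, which have equal dimension. Together with inclusion-exclusion and variation of $r$, this isolates the pairs with $L/\Lambda$ cyclic. These two devices are borrowed from Hall algebra proofs of wall-crossing formulae; see J.~Stoppa and R.~P.~Thomas \cite{ST}, and A.~Gholampour and M.~Kool \cite[Sections 2.3 and 3]{GK} for Quot schemes.
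\item We stratify the pairs of colength $56$ by their sets of valuations, as is done for single lattices in \cite{LS,Pio}. All strata but two contribute independently of $\lambda$. The first of the two yields $C_\lambda$, and the second cancels exactly a fraction $1/q$ of it.
\end{enumerate}

\subsection{Hodge numbers} We deduce Theorem \ref{nonpoly} from Theorem \ref{main}. We need the following theorem of N.~Katz \cite[Thm.~6.1.2]{HRV}. Let $S\subset\C$ be a finitely generated ring and let $X$ be an integral linear combination of separated $S$-schemes of finite type. If there is a polynomial $P$ such that $X$ has $P(q)$ points for every homomorphism $S\to\F_q$, then $E(X_\C)=P(uv)$.

Differentiating $\sqrt{1-2sz+z^2}$ gives $\frac{d}{ds}\Phi(-2s,1)=-\mathsf P_{12}(s)$, where $\mathsf P_{12}$ is the Legendre polynomial. Also $\Phi(\pm2,1)=0$. By Legendre's differential equation
$$
\Phi(-2s,1)=\tfrac1{156}(1-s^2)\,\mathsf P_{12}'(s),
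$$
which has $13$ distinct roots. Since $\Phi$ is homogeneous of degree $13$ for the weights $(1,2)$, we get $\Phi=w_1^{13}\phi(w_2/w_1^2)$ with $\phi$ a sextic with simple roots.

Hence $C_0$ is the union of a line and six parabolas meeting only at the origin. The curve $C_1\cong\{2w_1^{13}\phi(s)=-1\}$ is open in a cyclic cover of $\mathbb P^1$ of degree $13$ with seven branch points, which has genus $30$. Therefore
$$
E(C_1)-E(C_0)\in-30(u+v)+\Z[uv].
$$
Clear denominators in \eqref{maineq} for $\lambda=1$, and apply Katz's theorem over $\Z[\frac12]$ to the difference of the two sides. Then \eqref{maineq} holds with $\#$ replaced by $E$ and $q$ by $uv$. So among any $21$ ranks there is one for which a monomial $u^av^b$ with $|a-b|=1$ occurs. The last assertion of Theorem \ref{nonpoly} follows from Katz's theorem as well.

\section{Moduli spaces}

From now on $k=\F_q$ with $q$ odd, $A=k[\![x,y]\!]$, $\O=k[\![x]\!]$ and $\K=k(\!(x)\!)$. A \emph{unit} means the value at $q$ of a unit of $\cR$ which depends neither on the field nor on $\lambda$. Haar measures give $\O$ volume $1$.

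\subsection{Moduli of modules} For an $A$-module $Q$ put
$$
\ell(Q):=\dim Q,\qquad m(Q):=\dim Q/xQ,\qquad g(Q):=\dim Q/(x,y)Q .
$$
The probability that $r$ random vectors span $k^g$ is $\sigma_r(g):=\prod_{i=0}^{g-1}(1-q^{i-r})$. By Nakayama's lemma, for any $f\in A$
$$
Z_r(f;t):=\sum_{n\ge0}\#\Quot\big((A/f)^r,n\big)\,t^n=\sum_{fQ=0}\frac{\sigma_r(g(Q))}{|\Aut Q|}\,(q^rt)^{\ell(Q)},
$$
where $Q$ runs over isomorphism classes of finite $A$-modules. Let $Z_{r,m}(f;t)$ be the part of this sum with $m(Q)=m$. We view $Q$ as an $\O$-module with an endomorphism, a method which goes back to W.~Feit and N.~J.~Fine \cite{FF} and was applied to non-reduced curves in \cite{Hua}.

\begin{lemma}\label{lift}
For all $f\in A$ and $N\ge1$
$$
Z_r(x^Nf;t)=Z_r(x^N;t)\sum_{m\ge0}(q^rt)^{Nm}Z_{r,m}(f;t).
$$
Moreover $Z_r(x^N;t)=\prod_{i=1}^N\prod_{l=1}^r(1-q^{ri-l}t^i)^{-1}$.
\end{lemma}

\begin{proof}
The left hand side is the sum over finite $\O$-modules $M$ of
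$$
(q^rt)^{\ell(M)}\frac{|\End_\O M|}{|\Aut_\O M|}\cdot\operatorname{Prob}\big(y\text{ is nilpotent},\ x^Nf(x,y)=0,\ v\text{ generates}\big),
$$
where $(y,v)\in\End_\O(M)\times M^r$ is uniformly distributed. Write $M=M_1\oplus M_2$, where the cyclic summands of $M_1$ have length $\le N$ and those of $M_2$ have length $>N$. Put $M':=x^NM$. The isomorphism class of $M$ amounts to those of $M_1$ and $M'$, and $M'$ is arbitrary. We have
$$
\ell(M)=\ell(M_1)+\ell(M')+Nm(M').
$$
The ratio $|\End|/|\Aut|$ is the product of $\sigma_a(a)^{-1}$ over the multiplicities $a$ of the cyclic summands. So the ratio for $M$ is the product of those for $M_1$ and $M'$.

The surjection $x^N:M\to M'$ induces a uniformly distributed pair $(y',v')$, and $x^Nf(x,y)=0$ means $f(x,y')=0$. Denote reduction modulo $x$ by a bar. Then $\overline M_1\subset\overline M$ is $y$-stable with quotient $\overline M{}'$. Let $y_1$ be the restriction of $\overline y$ to $\overline M_1$, let $e$ be the off-diagonal block of $\overline y$, and let $v_1$ be the $\overline M_1$-component of $\overline v$. The triple $(y_1,e,v_1)$ is uniformly distributed and independent of $(y',v')$. Also $y$ is nilpotent if and only if $y_1$ and $y'$ are.

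Fix $y_1,y',v'$ such that $y_1,y'$ are nilpotent and $v'$ generates. The kernel $J$ of $k[y]^r\to\overline M{}'$ is free of rank $r$. The vector $v$ generates if and only if the induced $k[y]$-linear map $J\to\overline M_1$ is onto. This map depends linearly on $(e,v_1)$. Every map occurs, as one sees by pushing out $0\to J\to k[y]^r\to\overline M{}'\to0$ along it. Hence it is onto with the probability that $r$ random vectors generate $\overline M_1$. So the probability also factors, which proves the first formula.

The second formula for $N=1$ is Solomon's count of sublattices \cite{Sol}. It follows for all $N$ by taking $f=x$ in the first.
\end{proof}

For $\gamma\in\End_\O(\O^m)$ nilpotent modulo $x$, let $L_\gamma$ be the $A$-module $\O^m$ on which $y$ acts by $\gamma$. Then $g(L_\gamma)$ is the corank of $\gamma$ modulo $x$.

\begin{lemma}\label{integral}
With $\gamma$ as above and $\Lambda$ running over submodules of finite colength,
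$$
Z_{r,m}(f;t)=\frac1{\sigma_m(m)}\int\sigma_r(g(L_\gamma))\sum_{fL_\gamma\subset\Lambda\subset xL_\gamma}(q^rt)^{\ell(L_\gamma/\Lambda)}\,d\gamma .
$$
\end{lemma}

\begin{proof}
Let $m(Q)=m$. There are $\sigma_m(m)q^{m\ell(Q)}$ surjections of $\O$-modules $\O^m\to Q$. So there are $\sigma_m(m)q^{m\ell(Q)}/|\Aut Q|$ pairs consisting of $\Lambda\subset x\O^m$ and $y\in\End_\O(\O^m/\Lambda)$ which yield $Q$. The matrices $\gamma$ lifting a given $y$ have measure $q^{-m\ell(Q)}$, and they satisfy $g(L_\gamma)=g(Q)$.
\end{proof}

\subsection{Moduli of lattices}\label{lattices} Give $x^iy^l$ the \emph{weight} $21i+22l$, and keep $\val(x)=21$. The three terms of $h_\lambda$ have weights $462,462,475$. Let $\B_\lambda$ be the set of monic polynomials of degree $21$ in $\O[y]$ which agree with $h_\lambda$ up to terms of weight $\ge476$. Their roots have valuation $22$, so they are irreducible and define totally ramified extensions of $\K$.

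A \emph{configuration} is a matrix $\gamma\in\End(\K^{21})$ with characteristic polynomial in $\B_\lambda$, together with a tuple of $\gamma$-stable $\O$-lattices $L_1,\dots,L_s\subset\K^{21}$. We only consider $\GL_{21}(\K)$-invariant sets of configurations in which the lattices are at bounded distance from each other. The \emph{mass} of such a set is
$$
\int\#\big\{(L_1,\dots,L_s)\ :\ (\gamma,L_1,\dots,L_s)\text{ is in the set and }L_i=\O^{21}\big\}\,d\gamma .
$$
This does not depend on $i$. Indeed, an orbit of tuples of lattices with stabilizer $H$ contributes $[\GL(L_i):H]$ times the measure of the corresponding set of $\gamma$. All the groups $\GL(L_i)$ have the same volume, because $\GL_{21}(\K)$ is unimodular. So masses can be compared by double counting.

Let $\mu_n(\varphi)$ be the mass of the pairs $\Lambda\subset L$ of colength $n$, weighted by $\varphi(g(L))$. Let $\Cyc(\lambda)$ be the mass of the pairs $\Lambda\subset L$ for which $L/\Lambda$ is a cyclic $A$-module of length $56$.

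\section{Hall algebra calculation}

\begin{proposition}\label{hall}
Let $r_1,\dots,r_{21}$ be distinct positive integers. Then $\Cyc(\lambda)$ is an $\cR$-linear combination of the numbers $\#\Quot(R_\lambda^{r_i},n)$ with $n\le10^6$. The coefficients do not depend on the field or on $\lambda$.
\end{proposition}

\begin{proof}
Put $N:=40000$ and $D:=21\cdot1813=38073$.

\medskip\noindent\textbf{Step 1:} Let $m\le21$, and let $\eta$ be an eigenvalue of $\gamma\in\End(\O^m)$. If $\val h_\lambda(\eta)\le475$, then $\val f_\lambda(\eta)\le80\cdot475=38000$.

Suppose instead that $\val h_\lambda(\eta)>475$. Then $\val\eta=22$, since otherwise $\val h_\lambda(\eta)\le462$. So $m=21$, the characteristic polynomial $h$ of $\gamma$ is irreducible, and $\val$ is integral on $\K(\eta)$. Thus $\val h_\lambda(\eta)\ge476$ and $\val f_\lambda(\eta)=D$. The monomials $x^iy^l$ with $l\le20$ have distinct weights, and $h_\lambda(\eta)=(h_\lambda-h)(\eta)$. Hence this case occurs exactly when $h\in\B_\lambda$.

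Since $\ell(L_\gamma/f_\lambda L_\gamma)=\frac1{21}\sum_\eta\val f_\lambda(\eta)$, this length equals $D$ if the characteristic polynomial lies in $\B_\lambda$, and it is at most $38000$ otherwise.

\medskip\noindent\textbf{Step 2:} Let $0\le n\le56$, so that $D-n>38000$. By Lemma \ref{integral} and Step 1, only matrices with characteristic polynomial in $\B_\lambda$ contribute to the coefficient of $t^{D-n}$ in $Z_{r,21}(f_\lambda;t)$. For these $h_\lambda(\gamma)\equiv\gamma^{21}\equiv0$ modulo $x$, so $f_\lambda L_\gamma\subset x^{80}L_\gamma$. Any lattice containing $f_\lambda L_\gamma$ with colength $n$ therefore lies in $xL_\gamma$.

Multiply such a lattice by $f_\lambda(\gamma)^{-1}$ and take its $\O$-dual. This is a bijection onto the submodules of colength $n$ of $L_{\gamma^T}$. Transposition preserves the measure, the characteristic polynomial and $g$. So the coefficient in question is
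$$
q^{r(D-n)}\,\mu_n(\sigma_r)/\sigma_{21}(21).
$$

By Step 1, the series $Z_{r,m}(f_\lambda;t)$ with $m\le21$ are polynomials of degree $<N$. By Lemma \ref{lift}, $\mu_n(\sigma_r)$ is therefore a unit times the coefficient of $t^{21N+D-n}$ in
$$
Z_r(x^Nf_\lambda;t)\prod_{i=1}^N\prod_{l=1}^r(1-q^{ri-l}t^i).
$$
We have $21N+D<10^6$, and $y^{1000001}$ kills every module of length $\le10^6$. So we may replace $x^Nf_\lambda$ by $F_\lambda$ here.

\medskip\noindent\textbf{Step 3:} For $1\le g\le21$, the $q$-binomial theorem gives
$$
\sigma_r(g)=\sum_{d=0}^{21}(-1)^dq^{\binom d2-rd}\qbin gd ,
$$
and $\sigma_0(g)=0$. The Vandermonde determinant of $1,q^{-r_1},\dots,q^{-r_{21}}$ is a unit. Hence each $\mu_n\big(\qbin{\cdot}{d}\big)$ is an $\cR$-linear combination of the $\mu_n(\sigma_{r_i})$.

Now consider chains $\Lambda\subset L'\subset L$ with $\ell(L/\Lambda)=56$ and $L/L'\cong k^d$. Given $\Lambda\subset L$, there are $\qbin{g(L/\Lambda)}{d}$ choices of $L'$. Given $\Lambda\subset L'$, the choices of $L$ are the $d$-dimensional subspaces of the kernel of $\gamma$ on $x^{-1}L'/L'$. This kernel has the same dimension $g(L')$ as the cokernel. So $\mu_{56-d}\big(\qbin{\cdot}{d}\big)$ is the mass of the pairs of colength $56$ weighted by $\qbin{g(L/\Lambda)}{d}$. By inclusion-exclusion,
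$$
\sum_{d\ge1}(-1)^{d-1}q^{\binom{d-1}2}\qbin d1\qbin gd=\qbin g1\sum_{d\ge1}(-1)^{d-1}q^{\binom{d-1}2}\qbin{g-1}{d-1}
$$
equals $1$ for $g=1$ and $0$ for $g>1$. We conclude that
\[
\Cyc(\lambda)=\sum_{d=1}^{21}(-1)^{d-1}q^{\binom{d-1}2}\qbin d1\,\mu_{56-d}\Big(\qbin{\cdot}{d}\Big).\qedhere
\]
\end{proof}

\section{Graded calculation}

For functions of $\lambda\in k$, write $a\sim b$ if $a-b$ does not depend on $\lambda$. Theorem \ref{main} follows from Proposition \ref{hall} and the following result, whose proof occupies this section.

\begin{theorem}\label{cyc}
There is a unit $\kappa$ such that $\Cyc(\lambda)\sim\kappa\cdot\#C_\lambda$.
\end{theorem}

We use two numerical semigroups
$$
\Gamma:=\langle21,22\rangle\subset\Sigma:=\langle21,22,56\rangle .
$$
For $\Delta\subset\Z$ put $\Ap(\Delta):=\Delta\setminus(\Delta+21)$. Every integer is uniquely of the form $22l+7n$ with $0\le l\le6$, and it lies in $\Sigma$ if and only if $n\in\langle3,8\rangle$. The semigroup $\langle3,8\rangle$ is symmetric with largest gap $13$. It follows that
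\begin{gather}
n\in\Sigma\iff223-n\notin\Sigma,\label{sym}\\
\Ap(\Sigma)=\{56i+22l\ :\ 0\le i\le2,\ 0\le l\le6\},\label{ap}\\
\Sigma\setminus(\Sigma+56)=\{21i+22l\ :\ 0\le i\le7,\ 0\le l\le6\}.\label{box}
\end{gather}
In particular $\Sigma=\{0,56,112\}+\Gamma$, and the set \eqref{box} contains all elements of $\Gamma$ below $154$.

\subsection{Value sets} In a configuration, $\K^{21}$ is a line over the field $\K(\gamma)$. So it carries a $\Z$-valued valuation, unique up to a constant. For a pair $\Lambda\subset L$ of colength $56$, let $\Delta'\subset\Delta$ be the sets of values of non-zero vectors, normalized by $\min\Delta=0$. They are stable under addition of $\Gamma$, and $\Omega:=\Delta\setminus\Delta'$ has $56$ elements. There are finitely many possibilities for $(\Delta,\Delta')$. We fix one.

Put $L_\Delta:=\prod_{n\in\Delta}ke_n$, with $xe_n=e_{n+21}$ and $\gamma_0e_n=e_{n+22}$. The $e_n$ with $n\in\Ap(\Delta)$ form an $\O$-basis. Let
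$$
\pi_0:L_\Delta\to V:=\bigoplus_{n\in\Omega}k\varepsilon_n
$$
be the projection, and let $X_0,Y_0$ be the operators on $V$ induced by $x,\gamma_0$. A map $\psi$ has \emph{leading term} $\psi_0$ if $\psi=\sum_{\omega\ge0}\psi_\omega$ with $\psi_\omega$ homogeneous of degree $\deg\psi_0+\omega$. We call $\psi_\omega$ the part of \emph{order} $\omega$.

The element $\gamma^{21}/x^{22}$ has residue $1$. So a lattice with value set $\Delta$ has an \emph{adapted basis}, i.e.\ an identification with $L_\Delta$ under which $e_n$ has value $n$ and $\gamma$ has leading term $\gamma_0$. The adapted bases form a torsor under $k^*\times\mathcal U$, where $\mathcal U$ is the group of $\O$-linear automorphisms with leading term $1$. The index of this group in $\GL(L_\Delta)$ is a unit.

Conversely, let $\gamma$ be $\O$-linear with leading term $\gamma_0$. Modulo terms of weight $\ge476$, its characteristic polynomial is
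$$
y^{21}-x^{22}-\sum_{\omega=1}^{13}\rho_\omega x^{22-\omega}y^\omega ,
$$
where $\rho_\omega$ depends only on $\gamma_1,\dots,\gamma_\omega$. The valuation defined by $\gamma$ is the one given by the grading. Write $\gamma_{13}e_n=c_ne_{n+35}$, with $c_n=0$ if $n+35\notin\Delta$. The contribution linear in $\gamma_{13}$ to the characteristic polynomial is $-\sum_ly^l\tr(\gamma_0^{20-l}\gamma_{13})$, so
\begin{equation}\label{rho}
\rho_{13}=\sum_{n\in\Ap(\Delta)}c_n+(\text{a function of }\gamma_1,\dots,\gamma_{12}).
\end{equation}

A \emph{framed pair} is a tuple $(X,Y,\pi,\gamma)$ with leading terms $(X_0,Y_0,\pi_0,\gamma_0)$, such that $\gamma$ is $\O$-linear and
$$
XY=YX,\qquad\pi x=X\pi,\qquad\pi\gamma=Y\pi .
$$
Then $\Lambda=\ker\pi$ has value set $\Delta'$. The framed pairs giving a fixed $(\gamma,\Lambda)$ form a torsor under the automorphisms of $V$ with leading term $1$. Hence, up to a unit, the mass of the pairs of type $(\Delta,\Delta')$ with cyclic quotient is the measure of the framed pairs with $(V,X,Y)$ cyclic and
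$$
\rho_1=\dots=\rho_{12}=0,\qquad\rho_{13}=\lambda .
$$

A framed pair is built in three stages. First choose commuting $X,Y$. Next choose the vectors $\pi(e_n)$, for $n\in\Ap(\Delta)$, freely with the prescribed leading terms. Finally each $\gamma(e_n)$, for $n\in\Ap(\Delta)$, ranges over a coset of the space of vectors in $\Lambda$ of value $>n+22$. The measure of the set of choices at the last two stages does not depend on the earlier choices.

\subsection{Strata which do not contribute} Suppose that, on some set of framed pairs, $\rho_{13}$ is uniformly distributed once all parts of order $\le12$ are fixed. Then the contribution of this set is $\sim0$.

\begin{lemma}\label{tight}
If $\Delta'\ne\Delta+56$, then the contribution of $(\Delta,\Delta')$ to $\Cyc(\lambda)$ is $\sim0$.
\end{lemma}

\begin{proof}
Suppose $n+35\in\Delta'$ for some $n\in\Ap(\Delta)$. At the third stage we can add to $\gamma(e_n)$ any multiple of a vector in $\Lambda$ of value $n+35$. This fixes $X,Y$ and makes $\rho_{13}$ uniformly distributed, by \eqref{rho}.

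If there is no such $n$, then looking at each residue class modulo $21$ gives $\Delta'\subset\Delta+56$. Both sets have relative index $56$ in $\Delta$, so they are equal.
\end{proof}

From now on $\Delta'=\Delta+56$. Then $\Delta$ contains $\Sigma$ and is stable under addition of $\Sigma$.

\begin{lemma}\label{low}
If there is a framed pair with $V$ cyclic, then $\Delta$ and $\Sigma$ have the same elements below $154$.
\end{lemma}

\begin{proof}
Suppose the least element $n$ of $\Delta\setminus\Sigma$ is below $154$. By minimality and \eqref{box}, the set $\Omega$ contains $n$ and $\Gamma\cap[0,n]$. So $\dim V/V_{>n}>|\Gamma\cap[0,n]|$. But if $V$ is cyclic, then $V/V_{>n}$ is spanned by the vectors $X^iY^l\varepsilon_0$ with $21i+22l\le n$. There are only $|\Gamma\cap[0,n]|$ of these.
\end{proof}

Write $X_{13}\varepsilon_n=\xi_n\varepsilon_{n+34}$ and $Y_{13}\varepsilon_n=\eta_n\varepsilon_{n+35}$. A coefficient is zero by convention unless both of its indices lie in $\Omega$.

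\begin{lemma}\label{phase}
We have $\rho_{13}=\sum_n\eta_n-\sum_n\xi_n$, up to a function of the parts of order $\le12$.
\end{lemma}

\begin{proof}
Write $\pi_{13}e_n=p_n\varepsilon_{n+13}$, with $p_n=0$ unless $n+13\in\Omega$. Up to functions of the parts of lower order, the equations $\pi\gamma=Y\pi$ and $\pi x=X\pi$ in order $13$ read
\begin{align*}
c_n+p_{n+22}-p_n&=\eta_n\qquad(n\in\Delta,\ n+35\in\Omega),\\
p_{n+21}-p_n&=\xi_n\qquad(n\in\Delta,\ n+34\in\Omega).
\end{align*}
The first line is indexed by the $n\in\Ap(\Delta)$ with $n+35\in\Delta$. Sum each line over $n$.

Let $m\in\Delta$ with $m+13\in\Omega$. Then $m+35\in\Omega$ if and only if $m-21\notin\Delta$, and $m+34\in\Omega$ if and only if $m-22\notin\Delta$. So in both sums $p_m$ has coefficient
$$
\mathbf 1_\Delta(m-21)+\mathbf 1_\Delta(m-22)-1 .
$$
Subtract the two sums and use \eqref{rho}.
\end{proof}

\begin{lemma}\label{uniform}
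Assume $\Delta$ and $\Sigma$ agree below $154$. Let $U\subset V_{>0}$ be a graded subspace containing $X_0V+Y_0V$. Suppose there is $n\in\Omega$ such that $\varepsilon_{n+34}$ or $\varepsilon_{n+35}$ is a basis vector of $U$. Then the framed pairs with $XV+YV\subset U$ contribute $\sim0$.
\end{lemma}

\begin{proof}
We solve $[X,Y]=0$ order by order. In order $\omega$ it is an affine linear equation in $(X_\omega,Y_\omega)$, with linear part
\begin{align*}
\Hom_k(V,U)_{21+\omega}\oplus\Hom_k(V,U)_{22+\omega}&\longrightarrow\Hom_k(V,U)_{43+\omega},\\
(X_\omega,Y_\omega)&\longmapsto[X_\omega,Y_0]+[X_0,Y_\omega].
\end{align*}
For $\omega=13$ the target is zero, because no two elements of $\Omega$ differ by $56$.

We claim the map is onto for $\omega\ge14$. Under the trace pairing, its cokernel is dual to the space of maps $\theta:U\to V$ of degree $-43-\omega\le-57$ which commute with $X_0$ and $Y_0$. Such a $\theta$ kills $\varepsilon_{21}$ and $\varepsilon_{22}$ for degree reasons. Hence it kills all $\varepsilon_m\in U$ with $m\in\Gamma$. The other elements of $\Omega$ lie outside $\Sigma$, so they are at most $223$. Thus the image of $\theta$ lies in degrees $\le166$.

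If $\theta\neq0$, its image contains a vector $\varepsilon_{m+56}$, with $m\le110$, which is killed by $X_0$ and $Y_0$. This means $m\notin\Delta$ and $m+21,m+22\in\Delta$. These numbers are below $154$, so the same holds for $\Sigma$. By \eqref{sym}, the number $223-m$ lies in $\Sigma$, but in neither $\Sigma+21$ nor $\Sigma+22$. So $223-m\in\{0,56,112\}$, which contradicts $m\le110$. This proves the claim.

Fix the parts of order $\le12$. We have shown that every $(X_{13},Y_{13})$ with image in $U$ has the same number of extensions to a commuting pair. At the second and third stages, the distribution of the parts of $\pi,\gamma$ of order $\le12$ depends only on the parts of $X,Y$ of order $\le12$. So $(X_{13},Y_{13})$ is uniformly distributed. By assumption at least one $\xi_n$ or $\eta_n$ is a free coordinate, and Lemma \ref{phase} finishes the proof.
\end{proof}

Put $\Sigma':=\Sigma\cup\{223\}$ and $\Sigma'':=\Sigma\cup\{167,223\}$. Let $\Main(\lambda)$ be the mass of all pairs of type $(\Sigma,\Sigma+56)$. Let $\operatorname{Nc}(\lambda)$ be the mass of the pairs of type $(\Sigma'',\Sigma''+56)$ whose quotient is \emph{not} cyclic.

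\begin{proposition}\label{two}
$\Cyc(\lambda)\sim\Main(\lambda)-\operatorname{Nc}(\lambda)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{tight} and \ref{low}, we may assume that $\Delta'=\Delta+56$ and that $\Delta,\Sigma$ agree below $154$. If $\Delta=\Sigma$, then every quotient is cyclic by \eqref{box}, and we get $\Main(\lambda)$. Otherwise $223\in\Delta$ by \eqref{sym}.

Let $n=223-21i\in\Delta$ with $i$ maximal, so $i\le3$. Then $n+35=21(6-i)+22\cdot6$ lies in $\Gamma$, and it lies in $\Omega$ because $n-21\notin\Delta$. The number $n-56$ is not in $\Sigma$, and it is below $154$ if $i\ge1$. So $n\in\Omega$, unless $i=0$ and $167\in\Delta$.

Similarly, let $n=223-22l\in\Delta$ with $l$ maximal. Then $n+34=21\cdot7+22(5-l)$ lies in $\Gamma\cap\Omega$. Again $n\in\Omega$, unless $l=0$ and $167\in\Delta$. If both exceptions occur, then $\Delta=\Sigma''$ by \eqref{sym}.

Suppose $\Delta\ne\Sigma,\Sigma''$. The module $V$ is cyclic if and only if $XV+YV=V_{>0}$. By M\"obius inversion, the indicator function of this condition is a linear combination of those of the conditions $XV+YV\subset U$, for subspaces $U\subset V_{>0}$. Applying an automorphism of $V$ with leading term $1$, we may take $U$ graded. The condition has no solutions unless $U\supset X_0V+Y_0V$. In that case $U$ contains $\varepsilon_m$ for all non-zero $m\in\Gamma\cap\Omega$, so Lemma \ref{uniform} applies with one of the two numbers $n$ above. Hence $\Delta$ contributes $\sim0$.

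For $\Delta=\Sigma''$, apply Lemma \ref{uniform} with $U=V_{>0}$ and $n=132$, for which $n+35=167$. The mass of \emph{all} pairs of this type is therefore $\sim0$. So the cyclic ones contribute $\sim-\operatorname{Nc}(\lambda)$.
\end{proof}

\subsection{Hecke modifications} We compare the two remaining strata by adding and removing points.

\begin{lemma}\label{hecke}
Let $M$ be a $\gamma$-stable lattice with value set $\Sigma'$. There are $\alpha,\beta\in k$, depending on an adapted basis, with the following properties.
\begin{enumerate}
\item The number of $\gamma$-stable lattices containing $M$ with value set $\Sigma''$ is $q^2$ if $\beta=0$, and $0$ otherwise.
\item The number of $\gamma$-stable lattices in $M$ with value set $\Sigma$ is $q^3$ if $\alpha=\beta=0$, and $0$ otherwise.
\item Let $\tau\in\End_\O(M)$ raise all values by at least $91$, and let it send vectors of value $132$ to vectors of value $223$. Replacing $\gamma$ by $\gamma+c\tau$, for $c\in k$, fixes $\beta$ and makes $\alpha$ run once through $k$.
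\end{enumerate}
\end{lemma}

\begin{proof}
The space $M/xM$ has a basis $e_n$ indexed by the set \eqref{ap} with $244$ replaced by $223$. Call $n$ regular if it is not one of $132,188,222,223$. For regular $n$, the vector $\gamma e_n$ has leading term $e_{n+22}$. This gives all leading terms except $e_0,e_{56},e_{112},e_{223}$. Also $\gamma e_{222}=\gamma e_{223}=0$. Define $\alpha,\beta$ by
$$
\gamma e_{132}\equiv\alpha e_{223},\qquad\gamma e_{188}\equiv\beta e_{223},
$$
modulo the span of the $\gamma e_n$ with $n$ regular and greater than $132$, respectively $188$.

Via $x^{-1}M/M\cong M/xM$, the lattices in (1) are the lines in $\ker\gamma$ with leading term $e_{188}$. One exists if and only if $\beta=0$, and then exactly the coefficients of $e_{222},e_{223}$ are free.

The lattices in (2) are given by the functionals which kill the image of $\gamma$ and are $1$ on $e_{223}$. One exists if and only if $\alpha=\beta=0$, and then exactly its values on $e_0,e_{56},e_{112}$ are free.

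Finally, modulo $x$, the map $\tau$ kills $e_n$ for $n>132$ and sends $e_{132}$ to a non-zero multiple of $e_{223}$. This gives (3).
\end{proof}

\begin{proposition}\label{compare}
$\operatorname{Nc}(\lambda)=q^{-1}\Main(\lambda)$.
\end{proposition}

\begin{proof}
We compute in two ways the mass of the configurations
$$
\begin{array}{ccccc}
L_0&\subset&L_1&\subset&L_2\\
\cup&&\cup&&\\
\Lambda_1&\subset&\Lambda_2&&\\
\cup&&&&\\
\Lambda_0&&&&
\end{array}
$$
in which $L_0,L_1,L_2$ have value sets $\Sigma,\Sigma',\Sigma''$, and $\Lambda_0,\Lambda_1,\Lambda_2$ have these value sets shifted by $56$. Note that $\Lambda_1=\Lambda_2\cap L_0$.

Start from $\Lambda_0\subset L_0$. The lattices $L_1$ and $\Lambda_1$ are forced: add all vectors of value $\ge223$, respectively $\ge279$. By Lemma \ref{hecke} both have $\alpha=\beta=0$. So there are $q^2$ choices for each of $L_2$ and $\Lambda_2$. The new value of $\Lambda_2$ is $223$, so $\Lambda_2\subset L_1$ automatically. The mass is $q^4\Main(\lambda)$.

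Now start from $\Lambda_2\subset L_2$, and put $Q:=L_2/\Lambda_2$. Its only degree outside $\Gamma$ is $167$. If $Q$ is cyclic, there is no $L_1$. Otherwise $Q/(x,y)Q$ is a plane with degrees $0$ and $167$, and there are $q$ choices for $L_1$. So the triples $(\Lambda_2,L_1,L_2)$ have mass $q\operatorname{Nc}(\lambda)$.

For such a triple, $L_1$ has $\beta=0$. Fix the three lattices and the valuation, and choose an $\O$-basis of $L_2$ compatible with the valuation. Let $\tau$ send the basis vector of value $132$ to a vector of $\Lambda_2$ of value $223$, and let it kill the others. The translations $\gamma\mapsto\gamma+c\tau$ preserve the measure and keep the three lattices stable. They only affect orders $\ge69$, so they also preserve the valuation and the condition on the characteristic polynomial. By Lemma \ref{hecke}, the condition $\alpha=0$ holds on a fraction $1/q$ of the mass. So adding the choice of $L_0$ multiplies the mass by $q^2$.

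Next, $\Lambda_1:=\Lambda_2\cap L_0$ has value set $\Sigma'+56$ and has $\beta=0$. We repeat the argument with a basis of $L_1$. Let $\tau$ send the basis vector of value $188=132+56$ to a vector of $\Lambda_1$ of value $279$, and let it kill the others. Then $\tau L_1\subset\Lambda_1$. Since $xL_2\subset L_1$, all non-zero vectors in $\tau L_2$ have value $\ge258$, so $\tau L_2\subset L_2$. Thus $\tau$ preserves all five lattices, and adding the choice of $\Lambda_0$ multiplies the mass by $q^2$ again.

We obtain $q^5\operatorname{Nc}(\lambda)=q^4\Main(\lambda)$.
\end{proof}

\subsection{The main stratum}

\begin{proposition}\label{count}
$\Main(\lambda)$ is a unit times $q^{21}-q^{13}+q^{12}\cdot\#C_\lambda$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} Up to a unit, $\Main(\lambda)$ is the measure of the pairs $(\gamma,\Lambda)$ in $L_\Sigma$ for which $\gamma$ has leading term $\gamma_0$ and characteristic polynomial in $\B_\lambda$, and $\Lambda$ is $\gamma$-stable with value set $\Sigma+56$. The group $\mathcal U$ acts on these pairs. Put $v_i:=e_{56i}$ for $i=0,1,2$. The proportion of elements of $\mathcal U$ sending $v_1,v_2$ into $\Lambda$ is a power of $q$ independent of $\Lambda$. So, at the cost of a unit, we may require $v_1,v_2\in\Lambda$.

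The subgroup of $\mathcal U$ fixing $v_0,v_1,v_2$ acts freely on the matrices with leading term $\gamma_0$. By \eqref{ap}, each orbit contains exactly one matrix with
$$
\gamma^lv_i=e_{56i+22l}\qquad(0\le i\le2,\ 0\le l\le6).
$$
The same holds modulo any power of $x$. At the cost of another unit, we may integrate over these matrices only, using the Haar measure on the three remaining columns. These columns express $y^7v_i$ in the basis. In other words, $L_\Sigma$ has the presentation
\begin{align*}
H_0v_0&=\nu_0v_1+Wv_2,\\
H_1v_1&=P_1v_0+\nu_1v_2,\\
H_2v_2&=\nu_2v_0+P_2v_1 .
\end{align*}
Here $H_i-y^7$, $W-x^2$ and $P_i-x^{10}$ have terms of weight greater than $154$, $42$ and $210$ respectively. The entries $\nu_0,\nu_1$ have terms of weight greater than $98$, and $\nu_2$ has terms of weight greater than $266$. All nine have degree $\le6$ in $y$ and are otherwise arbitrary.

The characteristic polynomial is the determinant of this presentation:
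$$
H_0H_1H_2-WP_1P_2-H_2\nu_0P_1-H_0\nu_1P_2-H_1\nu_2W-\nu_0\nu_1\nu_2 .
$$
In terms of total degree in $x,y$, the entries $H_i,W,P_i,\nu_0,\nu_1,\nu_2$ start in degrees $7,2,10,5,5,13$ respectively, and the degree $7$ part of $H_i$ is $y^7$. Terms of higher total degree exceed the above weight bounds by at least $14$, so they only contribute in weights $\ge476$. The same is true of $\nu_0\nu_1\nu_2$.

Denote the lowest forms, dehomogenized by $z=y/x$, by the same letters. Put $\rho:=1+\lambda z^{13}$. The characteristic polynomial lies in $\B_\lambda$ if and only if
\begin{equation}\label{det}
WP_1P_2+z^7(\nu_0P_1+\nu_1P_2+\nu_2W)\equiv\rho\pmod{z^{14}} .
\end{equation}

\medskip\noindent\textbf{Step 2:} Submodules $\Lambda$ containing $v_1,v_2$ correspond to ideals $I\supset(H_0,P_1,\nu_2)$ of $A$, via $L_\Sigma/\Lambda=A/I$. Call the monomials $x^iy^l$ with $i\le7$ and $l\le6$ standard. If $\Lambda$ has value set $\Sigma+56$, then by \eqref{box} they form a basis of $A/I$. Moreover $I$ contains a unique element
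$$
G=x^8+(\text{a combination of standard monomials of weight}>168).
$$
For any $G$ of this shape, the ideal $(G,H_0)$ has initial ideal $(x^8,y^7)$ and colength $56$. So $I=(G,H_0)$. Conversely, if $P_1,\nu_2\in(G,H_0)$, then $Av_1+Av_2+AGv_0$ has colength $56$ and its values include $\{56,112,168\}+\Gamma=\Sigma+56$. So we must count the $G$ with $P_1,\nu_2\in(G,H_0)$.

Reduce $P_1$ and $\nu_2$ to standard monomials modulo $(G,H_0)$. The remainder of $P_1$ vanishes in total degrees $\ge11$ for exactly one choice of the coefficients of $P_1$ at the standard monomials of these degrees. These coefficients do not occur in \eqref{det}, so this only costs a unit. There are no standard monomials of degree $>13$. In terms of dehomogenized lowest forms, the remaining conditions are
\begin{equation}\label{nest}
P_1\equiv GW',\qquad\nu_2\equiv G\nu\pmod{z^7},
\end{equation}
for some (unique) polynomials $W',\nu$ of degrees $\le2$ and $\le5$.

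Hence $\Main(\lambda)$ is a unit times the number of solutions of \eqref{det} in the following unknowns:
\begin{itemize}
\item $W,W'$ of degree $\le2$ and $G,P_2$ of degree $\le6$, all with constant term $1$,
\item $\nu_0,\nu_1,\nu$ of degree $\le5$.
\end{itemize}
Here $P_1,\nu_2$ are the polynomials of degree $\le6$ defined by \eqref{nest}.

\medskip\noindent\textbf{Step 3:} Modulo $z^7$, equation \eqref{det} determines $P_2$ from $(W,W',G)$. This leaves $q^{10}$ choices. The rest of \eqref{det} prescribes the value of the linear map
$$
k^{18}\to k[z]/z^7,\qquad(\nu_0,\nu_1,\nu)\mapsto\nu_0GW'+\nu_1P_2+\nu GW .
$$
For $P\in k[z]/z^7$ with constant term $1$, the multiples of $P$ by polynomials of degree $\le5$ form the hyperplane $\{a:[z^6](a/P)=0\}$. Here $[z^i]$ extracts a coefficient. This hyperplane determines $P$. So the linear map is onto, with fibres of size $q^{11}$, unless $W'=W$ and $P_1=P_2$.

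In the exceptional case write $P:=P_1=P_2$. Then $WP^2\equiv\rho$ modulo $z^7$. So $P$ is the truncation of $S:=\sqrt{\rho/W}$ in degrees $\le6$, and $G$ is determined. Thus there is exactly one exceptional choice for each of the $q^2$ polynomials $W=1+w_1z+w_2z^2$. It has $q^{12}$ completions if $[z^{13}]\big((\rho-WP^2)/P\big)=0$, and none otherwise.

Now $\rho-WP^2=W(S^2-P^2)\equiv2WP(S-P)$ modulo $z^{14}$, and $\deg WP\le8$. Therefore
$$
[z^{13}]\frac{\rho-WP^2}{P}=2\,[z^{13}]\,WS=2\,[z^{13}]\sqrt{\rho W}=2\Phi(w_1,w_2)+\lambda .
$$
The number of solutions is $(q^{10}-q^2)q^{11}+q^{12}\cdot\#C_\lambda$.
\end{proof}

Propositions \ref{two} and \ref{compare} give $\Cyc(\lambda)\sim(1-q^{-1})\Main(\lambda)$. Together with Proposition \ref{count} this proves Theorem \ref{cyc}, and hence Theorems \ref{main} and \ref{nonpoly}.

\begin{thebibliography}{HRV}

\bibitem[FF]{FF} W.~Feit and N.~J.~Fine, \emph{Pairs of commuting matrices over a finite field}, Duke Math.~J. 27 (1960) 91--94.

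\bibitem[GK]{GK} A.~Gholampour and M.~Kool, \emph{Rank 2 wall-crossing and the Serre correspondence}, Selecta Math. 23 (2017) 1599--1617.

\bibitem[HRV]{HRV} T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, with an appendix by N.~M.~Katz, Invent.~Math. 174 (2008) 555--624.

\bibitem[Hua]{Hua} Y.~Huang, \emph{Commuting matrices via commuting endomorphisms}, preprint (2024).

\bibitem[HJ]{HJ} Y.~Huang and R.~Jiang, \emph{Motivic Coh and Quot zeta functions of singular curves}, arXiv:2312.12528.

\bibitem[HJO]{HJO} Y.~Huang, R.~Jiang and A.~Oblomkov, \emph{Quot scheme of points on torus knot singularities}, arXiv:2608.16086.

\bibitem[KT]{KT} O.~Kivinen and C.-C.~Tsai, \emph{Shalika germs for tamely ramified elements in $GL_n$}, preprint (2022).

\bibitem[LS]{LS} G.~Lusztig and J.~M.~Smelt, \emph{Fixed point varieties on the space of lattices}, Bull.~London Math.~Soc. 23 (1991) 213--218.

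\bibitem[MP]{MP} \emph{Motivic polynomiality and elliptic Hall operators for plane branches}, arXiv:2612.10126.

\bibitem[Obl]{Obl} A.~Oblomkov, \emph{Cabling and equisingularity for lattice counts on plane curve singularities}, arXiv:2611.39280.

\bibitem[ORS]{ORS} A.~Oblomkov, J.~Rasmussen and V.~Shende, \emph{The Hilbert scheme of a plane curve singularity and the HOMFLY homology of its link}, with an appendix by E.~Gorsky, Geom.~Topol. 22 (2018) 645--691.

\bibitem[Pio]{Pio} J.~Piontkowski, \emph{Topology of the compactified Jacobians of singular curves}, Math.~Z. 255 (2007) 195--226.

\bibitem[Sol]{Sol} L.~Solomon, \emph{Zeta functions and integral representation theory}, Adv.~Math. 26 (1977) 306--326.

\bibitem[ST]{ST} J.~Stoppa and R.~P.~Thomas, \emph{Hilbert schemes and stable pairs: GIT and derived category wall crossings}, Bull.~Soc.~Math.~France 139 (2011) 297--339.

\end{thebibliography}
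\end{document}
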